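# Positive and convergent fluid dynamics of charm quarks in the quark–gluon plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear fluid-dynamic description of charm quarks in the quark–gluon plasma (QGP) is constructed from the square root of their distribution function. At every truncation order, on any smooth 3+1 dimensional background and for any spatial diffusion coefficient $D_s>0$, the equations are causal, conserve charm, have a unique global solution and give a non-negative distribution function. The simplest model is obtained in closed form. Near equilibrium it reduces to the Israel–Stewart equation in current use, and it completes the known multi-species freeze-out correction to a square. The hierarchy is proven to converge to Langevin dynamics for every integrable initial distribution, including power-law production spectra, with no condition on the Knudsen number.

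---

*Introduction.* Charm quarks are created in hard scatterings, and their number is nearly conserved in the QGP. Capellino *et al.* derived an Israel–Stewart equation for the associated current from the Fokker–Planck equation [1] and used it to describe charmed-hadron yields and spectra at the LHC [2]. They noted that the diffusion current is not everywhere small, and left nonlinear terms and out-of-equilibrium corrections at freeze-out for later work.

Two studies have since located the limits of this approach. Facen *et al.* [3] derived the linear multi-species freeze-out correction. It restores the yields, but for $D_sT=0.24$ the $\rm D^0$ spectrum turns negative near $p_{\rm T}=2$ GeV/$c$. Schulz *et al.* [4] compared the fluid description with Langevin simulations. For a lattice-motivated $D_s(T)$ and a realistic production spectrum it misses the memory of the initial momenta, and they left the feedback of higher moments open.

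These limits are rooted in the expansion linear in $\delta f$. Its lowest order is a telegraph equation, whose density can become negative in two dimensions [5]. At higher orders, mean-square convergence requires $\int f^2/f_{\rm eq}<\infty$, which excludes power-law tails. The series is also known to diverge for an expanding gas [6]. Maximum-entropy closures [7,8] restore positivity, but their equations are quasilinear and can develop shocks.

In this work $\sqrt f$ is expanded instead. This idea was used for the collisionless Vlasov equation by Issan *et al.* [9], and projections of square-root densities are known in filtering theory [10]. The obstacle here is the collision term, which is singular where a truncated amplitude vanishes. The new step is a form of that term which is globally Lipschitz and dissipative, and whose charm balance is known exactly. It leads to fluid theories that are positive and globally solvable at each order, and that converge to the kinetic solution.

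*Fluid-dynamic equations.* The metric is mostly plus. The medium has four-velocity $u^\mu$ and temperature $T$, and the back reaction of charm is neglected, as in Refs. [2–4]. For a quark of mass $M>0$ we write

$$E=-u\cdot p,\qquad k^\mu=\Delta^{\mu\nu}p_\nu,\qquad v^\mu=p^\mu/E,\qquad \Delta^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu .$$

The kinetic equation is that of Refs. [1,4],

$$v^\mu\partial_\mu f=B\,\nabla_k\cdot\Big(\nabla_kf+\frac{\mathbf k}{TE}f\Big),\qquad B=\frac{T^2}{D_s},\tag{1}$$

where $\nabla_k$ is the momentum gradient in the local rest frame. Let $dP$ be the invariant momentum measure, including the degeneracy. We define

$$f_0=\frac{e^{-E/T}}{n_0(T)},\qquad \langle\phi\rangle=\int dP\,Ef_0\,\phi,\qquad \langle1\rangle=1,$$

and the enthalpy per particle $H=\langle E\rangle+T$. Inserting $f=f_0\chi^2$ with $\chi>0$ in Eq. (1) gives

$$\mathcal D\chi=B\Big(L\chi+\frac{|\nabla_k\chi|^2}{\chi}\Big),\tag{2}$$

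where

$$\mathcal D\chi=v^\mu\partial_\mu\chi+\tfrac12\chi\,v^\mu\partial_\mu\ln f_0,\qquad L\chi=f_0^{-1}\nabla_k\cdot(f_0\nabla_k\chi).$$

The product rule gives, for any two amplitudes,

$$\partial_\mu\langle v^\mu\chi\eta\rangle=\langle\chi\mathcal D\eta+\eta\mathcal D\chi\rangle .\tag{3}$$

To treat the singular term we use the dual representation of $|\mathbf g|^2/s$, familiar from optimal transport [11], and restrict the dual variable to a ball:

$$G_\Lambda(s,\mathbf g)=\max_{|\mathbf y|\le\Lambda}\big(2\,\mathbf y\cdot\mathbf g-s|\mathbf y|^2\big)=\begin{cases}|\mathbf g|^2/s,& s>0,\ |\mathbf g|\le\Lambda s,\\ 2\Lambda|\mathbf g|-\Lambda^2s,&\text{otherwise.}\end{cases}\tag{4}$$

We set $\Lambda=\lambda/\sqrt{TH}$ with a constant $\lambda>0$. The collision term is unchanged wherever $|\nabla_k\ln\chi|\le\Lambda$.

Let $V$ be a finite-dimensional, rotation-invariant space of polynomials in $E$ and $k^\mu$ that contains $1$ and $k^\mu$. The fluid fields are the coefficients of $\chi(x,\cdot)\in V$ and one scalar $\rho$. They obey

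$$\langle\phi\,\mathcal D\chi\rangle=B\big\langle-\nabla_k\phi\cdot\nabla_k\chi+\bar\phi\,G_\Lambda(\bar\chi,\nabla_k\chi)\big\rangle\quad\text{for all }\phi\in V,\tag{5}$$

$$\partial_\mu(\rho u^\mu)=2B\big\langle(|\nabla_k\chi|-\Lambda\bar\chi)_+^2\big\rangle ,\tag{6}$$

where $(z)_+=\max(z,0)$. The bar denotes either the function itself or its thermal average, as specified below. The distribution function and the charm current are

$$F=f_0\,(\chi^2+\rho),\qquad N^\mu=\int dP\,p^\mu F=nu^\mu+\nu^\mu .\tag{7}$$

The field $\rho$ is a thermal component comoving with the medium. It collects the charm that the cutoff removes from the amplitude.

Two choices are considered. In the **hierarchy**, $\bar\phi=\phi$ and $V=V_N$ consists of the polynomials of degree at most $N$ in $p^\mu$. The amplitude has 5 components for $N=1$ and 14 for $N=2$, and all of them are coupled dynamically.

In the **four-field model**, $\bar\phi=\langle\phi\rangle$ and $\chi=a+b\cdot k/\sqrt{TH}$ with $b\cdot u=0$. The amplitude then has as many components as the fields $(\alpha,\nu^\mu)$ of Ref. [2], where $\alpha=\ln(n/n_0)$. All momentum integrals can be performed (Appendix A):

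$$\begin{aligned}
\dot a+\tfrac12\theta a+\partial_\mu(c\,b^\mu)-w\cdot b&=G_\lambda(a,b)/\tau_n,\\
\Delta^\mu_{\ \nu}\dot b^\nu+\tfrac12\theta b^\mu-\omega^{\mu\nu}b_\nu+c\nabla^\mu a+w^\mu a&=-b^\mu/\tau_n,\\
\partial_\mu(\rho u^\mu)&=2(|b|-\lambda a)_+^2/\tau_n .
\end{aligned}\tag{8}$$

Here a dot denotes $u^\mu\partial_\mu$, $\nabla^\mu=\Delta^{\mu\nu}\partial_\nu$, $\theta=\partial_\mu u^\mu$ and $\omega^{\mu\nu}=\frac12(\nabla^\mu u^\nu-\nabla^\nu u^\mu)$. The coefficients and the current are

$$\tau_n=\frac{D_sH}{T},\qquad c=\sqrt{\frac TH},\qquad w^\mu=\frac{\dot u^\mu}{2c}+\frac c2\nabla^\mu\ln T,$$

$$n=a^2+b^2+\rho,\qquad \nu^\mu=2c\,a\,b^\mu .\tag{9}$$

Linearizing about equilibrium in a static medium, with $\rho=0$, gives

$$\tau_n\dot\nu^\mu+\nu^\mu+D_sn\nabla^\mu\alpha=0 .$$

This is the equation of Refs. [1,2], with the same transport coefficients. On a general background, Eq. (8) gives at first order in gradients

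$$\nu^\mu=-\frac{D_s}{T}\big[\nabla^\mu(nT)+nH\dot u^\mu\big],$$

in agreement with Ref. [4]. Far from equilibrium the four-field current saturates, since Eq. (9) implies $|\nu|\le cn$.

*Initial conditions for the fluid fields.* We use spacelike slices of constant $t=x^0-t_0(\mathbf x)$, where $t_0$ has bounded derivatives of all orders and $\sup|\nabla t_0|<1$. On a slab $0\le t\le t_1$, with $t_1$ arbitrary, the fields $u^\mu$, $T$ and $D_s$ are assumed bounded together with all their derivatives. Both $T$ and $D_s$ are bounded away from zero. No symmetry or smallness of gradients is assumed.

Any compact part of a surface of constant Bjorken time lies on such a slice. Since the evolution is causal, boost-invariant systems are covered by modifying them outside the past of the region of interest.

With $v^t=v^\mu\partial_\mu t$, which is bounded above and below by positive constants, we define

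$$\|\chi\|_t^2=\int d^3x\,\langle v^t\chi^2\rangle,\qquad \|f\|_{1,t}=\int d^3x\int dP\,Ev^t|f| .$$

For $f\ge0$, the second norm is the number of quarks on the slice.

*Initial conditions for charm fields.* Let $f_{\rm in}\ge0$ contain a finite number $\mathcal N=\|f_{\rm in}\|_{1,0}$ of quarks, and let $\psi_{\rm in}=\sqrt{f_{\rm in}/f_0}$. At each point, let $\Pi_V$ be the orthogonal projection on $V$ for the product $\langle v^t\chi\eta\rangle$. We take

$$\chi_{\rm in}=\Pi_V\psi_{\rm in},\qquad \rho_{\rm in}=\frac{\langle v^t(\psi_{\rm in}-\chi_{\rm in})^2\rangle}{\langle v^t\rangle}\ge0 .\tag{10}$$

By Pythagoras' theorem, this reproduces the initial charm density at every point.

The projection exists at every order because $\|\psi_{\rm in}\|_0^2=\mathcal N$. No momentum moment of $f_{\rm in}$ needs to be finite. A production spectrum with a power-law tail and any nonzero rapidity width is therefore admissible. The equilibrium initial state of Ref. [2] corresponds to $\chi=\sqrt{n_{\rm hard}}$ and $\rho=0$.

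*Evolution of the fields.* The first result holds at each fixed order and is proven in Appendix B.

**Theorem 1.** *For any $V$, any $\lambda>0$ and either meaning of the bar, Eqs. (5) and (6) have a unique solution on the whole slab for all data with $\|\chi_{\rm in}\|_0<\infty$ and integrable $\rho_{\rm in}\ge0$. Moreover:*

1. *$F\ge0$ and $\partial_\mu N^\mu=0$. The current is future-directed and timelike wherever it is nonzero.*
2. *Any two solutions satisfy*
$$\partial_\mu\langle v^\mu(\chi-\chi')^2\rangle\le0 .\tag{11}$$
3. *The solution at a point depends only on the data in its past light cone.*
4. *If the coefficients of $\chi$ are initially in the Sobolev space $H^1$, they remain so. In particular, the amplitude develops no shocks.*
5. *In the four-field model with initial data $0\le a\in H^1$, $b=0$ and $\rho=0$, the charm carried by $\rho$ is at most $C/\lambda^2$, with $C$ independent of $\lambda$.*

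Regions without charm, such as the edge of the fireball, need no special treatment. If $u^\mu/T$ is a Killing vector, global equilibrium is a solution. Equation (11) then acts as a second law, since the distance from equilibrium cannot grow.

The second result compares the hierarchy with Langevin dynamics and is proven in Appendix C. For an amplitude $\eta$, define the residual

$$R[\eta]=\mathcal D\eta-B\big[L\eta+G_\Lambda(\eta,\nabla_k\eta)\big].$$

**Theorem 2.** *Let $f$ solve Eq. (1) with any $f_{\rm in}\ge0$ of finite $\mathcal N$, and let $\psi=\sqrt{f/f_0}$. Let $F$ be the solution of the hierarchy at order $N$ with data (10). For every trial amplitude $\eta(x,\cdot)\in V_N$ with coefficients in $H^1$ of the slab,*

$$\|F-f\|_{1,t}\le4\sqrt{\mathcal N}\,\Big(\|\eta-\psi\|_0+\|\eta-\psi\|_t+\int_0^tdt'\,\big\|R[\eta]/v^t\big\|_{t'}\Big).\tag{12}$$

*Furthermore,*

$$\lim_{\lambda\to\infty}\ \limsup_{N\to\infty}\ \sup_{0\le t\le t_1}\|F-f\|_{1,t}=0 .\tag{13}$$

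The prefactor in Eq. (12) does not grow with time and does not depend on $N$, $\lambda$, $D_s$ or the background. The limit (13) is taken at fixed $D_s$. The hierarchy therefore recovers the memory of the production spectrum found in Ref. [4], whether or not charm thermalizes.

*Integrated yields.* Following Refs. [2,3], the four-field model can be used with the equation of state of a charm hadron-resonance gas. We keep the open-charm species, with degeneracies $g_i$, densities $n_{0i}$ at zero chemical potential and enthalpies per particle $H_i$. The average $\langle\cdot\rangle$ now includes a sum over species, so that

$$n_0=\sum_in_{0i},\qquad H=\sum_i\frac{n_{0i}}{n_0}H_i .$$

Equation (8) and Theorem 1 are unchanged, and $\tau_n$ equals the multi-species relaxation time of Ref. [3] for unit charges. Each species has the distribution

$$F_i=\frac{e^{-E_i/T}}{n_0}\Big[\Big(a+\frac{b\cdot p}{\sqrt{TH}}\Big)^2+\rho\Big]\ge0 .\tag{14}$$

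To first order in $\nu^\mu$, the relative correction is $\nu\cdot p/(nT)$. This is the correction of Ref. [3], which Eq. (14) completes to a square. The species currents are

$$N_i^\mu=\frac{n_{0i}}{n_0}\Big[N^\mu+\Big(\frac{H_i}H-1\Big)b^2u^\mu\Big],\qquad\sum_iN_i^\mu=N^\mu .\tag{15}$$

Consider a smooth isothermal surface $\Sigma$ that, together with the initial slice, encloses the fireball. For $H^1$ data, Gauss' theorem gives the yields before decays,

$$N_i=\frac{n_{0i}}{n_0}\Big[\mathcal N_\Sigma+\Big(\frac{H_i}H-1\Big)\int_\Sigma b^2u^\mu d\Sigma_\mu\Big],\tag{16}$$

where $\mathcal N_\Sigma$ is the charm initially inside $\Sigma$. The total yield is exactly independent of $D_s$. Diffusion changes the hadron ratios only at second order in the current.

*Momentum distributions.* Assume boost invariance and azimuthal symmetry. Then $b^\mu=b\,e^\mu$, where $e^\mu=(u^r,u^\tau)$ is the radial unit vector of the fluid frame. Powers of $e\cdot p$ are generated by differentiating $\exp(-E/T+\xi\,e\cdot p)$ with respect to $\xi$. Integrating the Cooper–Frye formula [12] over azimuth and space-time rapidity, on a surface $(\tau(\gamma),r(\gamma))$, gives

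$$\frac{dN_i}{2\pi p_{\rm T}dp_{\rm T}dy}=\frac{g_i}{2\pi^2n_0}\int d\gamma\,\tau r\,\Big[\Big(a+\frac{b\,\partial_\xi}{\sqrt{TH}}\Big)^2+\rho\Big]S_i\Big|_{\xi=0},\tag{17}$$

with

$$S_i=\frac{\partial r}{\partial\gamma}m_{\rm T}K_1(z_1)I_0(z_2)-\frac{\partial\tau}{\partial\gamma}p_{\rm T}K_0(z_1)I_1(z_2),$$

$$z_1=m_{\rm T}\Big(\frac{u^\tau}T+\xi u^r\Big),\qquad z_2=p_{\rm T}\Big(\frac{u^r}T+\xi u^\tau\Big).$$

Every spacelike part of $\Sigma$ contributes non-negatively at all $p_{\rm T}$ and for all $D_s$. On timelike parts, inward-moving particles are still counted negatively. That is a feature of the Cooper–Frye prescription, and it is present for the exact kinetic solution as well.

For the hierarchy, Theorem 2 extends to isothermal surfaces of any causal character. The coarea formula gives, within the slab,

$$\int dT_{\rm fo}\int_{\Sigma(T_{\rm fo})}\int dP\,|p^\mu d\Sigma_\mu|\,|F-f|=\int d^4x\int dP\,|p^\mu\partial_\mu T|\,|F-f|\le C\sup_t\|F-f\|_{1,t},\tag{18}$$

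where $C$ depends only on the background and the slab. The Cooper–Frye spectra, averaged over any fixed window of freeze-out temperatures, thus converge to those of $f$. Fragmentation, recombination with a prescribed medium and decays are linear maps of bounded multiplicity, and so are bounded in $L^1$. Binned hadron yields, and flow coefficients in bins of nonzero yield, therefore converge as well.

*Conclusions.* Expanding the square root of the distribution function gives a fluid dynamics of charm that is positive, causal, conservative and globally solvable at every order. The four-field model (8) supplies nonlinear terms and a non-negative multi-species distribution, and it reproduces the linear theory of Refs. [2,3] near equilibrium. The hierarchy includes the feedback of higher moments and converges to Langevin dynamics at any $D_s$.

These results are analytical, and no new comparison with data is made. Theorem 2 does not give a rate of convergence, nor does it establish the accuracy of the four-field model at realistic $D_s$. The order needed in practice has to be determined numerically. Hidden charm and back reaction on the medium are not treated. The proofs hold for any mass and apply unchanged to beauty quarks.

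## References

[1] F. Capellino *et al.*, Phys. Rev. D **106**, 034021 (2022), arXiv:2205.07692.

[2] F. Capellino, A. Dubla, S. Floerchinger, E. Grossi, A. Kirchner and S. Masciocchi, arXiv:2307.14449.

[3] R. Facen, F. Capellino, E. Grossi, A. Dubla and S. Masciocchi, arXiv:2510.25601.

[4] R. Schulz, F. Capellino and S. Masciocchi, arXiv:2612.11028.

[5] J. M. Porrà, J. Masoliver and G. H. Weiss, Phys. Rev. E **55**, 7771 (1997).

[6] C. V. P. de Brito *et al.*, arXiv:2411.06267.

[7] C. D. Levermore, J. Stat. Phys. **83**, 1021 (1996).

[8] D. Everett, C. Chattopadhyay and U. Heinz, Phys. Rev. C **103**, 064902 (2021).

[9] O. Issan, O. Koshkarov, F. D. Halpern, B. Kramer and G. L. Delzanno, arXiv:2312.05439.

[10] D. Brigo and G. Pistone, arXiv:1603.04348, and references therein.

[11] J.-D. Benamou and Y. Brenier, Numer. Math. **84**, 375 (2000).

[12] F. Cooper and G. Frye, Phys. Rev. D **10**, 186 (1974).

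[13] K. O. Friedrichs, Commun. Pure Appl. Math. **7**, 345 (1954); S. Benzoni-Gavage and D. Serre, *Multi-dimensional Hyperbolic Partial Differential Equations* (Oxford, 2007), Ch. 2.

[14] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires* (Dunod, 1969).

[15] H. Kunita, *Stochastic Flows and Stochastic Differential Equations* (Cambridge, 1990).

## Appendix A: Fluid-dynamic equations

Integration by parts in $\mathbf k$ gives

$$\langle k^ik^j/E\rangle=T\delta^{ij},\qquad\langle k^ik^j\rangle=TH\delta^{ij},$$

and differentiation of $n_0$ gives $d\ln n_0/d\ln T=H/T-1$. These relations hold for each species, and hence for a mixture. They imply Eq. (15). With $q^\mu=k^\mu/\sqrt{TH}$ they also give

$$\langle q^\mu q^\nu\rangle=\Delta^{\mu\nu},\qquad\langle v^\mu q^\nu\rangle=c\Delta^{\mu\nu},\qquad\langle v^\mu q^\nu q^\sigma\rangle=u^\mu\Delta^{\nu\sigma},$$

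from which Eq. (9) follows.

Equation (3) with $\chi=\eta=1$ gives $\langle\mathcal D1\rangle=\theta/2$. The part of

$$2\mathcal D1=\frac{p^\mu p^\nu}{E}\partial_\mu\Big(\frac{u_\nu}T\Big)-v^\mu\partial_\mu\ln n_0$$

that is odd in $k$ equals

$$\frac{k_\mu}T\big(\dot u^\mu+\nabla^\mu\ln T\big)-\frac{k_\mu}E\Big(\frac HT-1\Big)\nabla^\mu\ln T .$$

Therefore $\langle q^\mu\mathcal D1\rangle=w^\mu$. For any vector field $e$ orthogonal to $u$, and using Eq. (3) for the second relation, one finds

$$\begin{aligned}
\langle\mathcal Da\rangle&=\dot a+\tfrac12\theta a,\\
\langle\mathcal D(b\cdot q)\rangle&=\partial_\mu(cb^\mu)-w\cdot b,\\
\langle(e\cdot q)\mathcal Da\rangle&=e\cdot(c\nabla a+wa).
\end{aligned}\tag{A1}$$

It remains to compute $J(e,b)=\langle(e\cdot q)\mathcal D(b\cdot q)\rangle$. By Eq. (3),

$$J(e,b)+J(b,e)=\partial_\mu(u^\mu\,e\cdot b).$$

The terms containing $\mathcal D1$ or derivatives of $TH$ are symmetric in $e$ and $b$. The odd part of $v^\mu\partial_\mu(b\cdot p)$ is $k\cdot\dot b-k^\mu b^\nu\partial_\mu u_\nu$. Hence

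$$J(e,b)-J(b,e)=e\cdot\dot b-b\cdot\dot e-2\omega_{\mu\nu}e^\mu b^\nu .$$

Adding the two relations gives

$$J(e,b)=e\cdot\dot b+\tfrac12\theta\,e\cdot b-\omega_{\mu\nu}e^\mu b^\nu.\tag{A2}$$

Finally, $\bar\chi=a$, $\nabla_k\chi=b/\sqrt{TH}$ and $B/(TH)=1/\tau_n$. The right-hand side of Eq. (5) is thus $G_\lambda(a,b)/\tau_n$ for $\phi=1$, and $-e\cdot b/\tau_n$ for $\phi=e\cdot q$. Together with Eqs. (A1) and (A2), this gives Eq. (8).

## Appendix B: Existence and stability

Write $G=G_\Lambda(s,\mathbf g)$ and $G'=G_\Lambda(s',\mathbf g')$. For all real $s,s'$,

$$|\mathbf g|^2-sG=(|\mathbf g|-\Lambda s)_+^2,\tag{B1}$$

$$|G-G'|\le2\Lambda|\mathbf g-\mathbf g'|+\Lambda^2|s-s'|,\tag{B2}$$

$$(s-s')(G-G')\le|\mathbf g-\mathbf g'|^2.\tag{B3}$$

Equation (B1) follows from the explicit form in Eq. (4). For the other two, let $\mathbf y$ be a maximizer for $(s,\mathbf g)$. Then

$$G-G'\le2\,\mathbf y\cdot(\mathbf g-\mathbf g')-|\mathbf y|^2(s-s').$$

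This and its counterpart with the arguments exchanged give Eq. (B2). For Eq. (B3) we may assume $s\ge s'$ by symmetry. Multiplying by $s-s'$ and completing the square gives

$$(s-s')(G-G')\le|\mathbf g-\mathbf g'|^2-|\mathbf g-\mathbf g'-(s-s')\mathbf y|^2 .$$

**Existence and part 4.** Expand $\chi=\sum_j\Phi_j\phi_j$ in a smooth orthonormal basis of $V$. Equation (5) becomes

$$A^\mu\partial_\mu\Phi+\Omega\Phi=Q(x,\Phi),\qquad A^\mu_{ij}=\langle v^\mu\phi_i\phi_j\rangle,\qquad\Omega_{ij}=\langle\phi_i\mathcal D\phi_j\rangle .\tag{B4}$$

The matrices $A^\mu$ are symmetric and independent of $\Phi$, and $A^t$ is uniformly positive. For such a system with smooth bounded coefficients, the linear problem with data and source in $L^2$ has a unique solution. This solution is continuous in $t$ with values in $L^2$, is given by Duhamel's formula and obeys the local energy identity. The same holds with $H^1$ in place of $L^2$ [13].

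By Eq. (B2), $Q$ is globally Lipschitz in $\Phi$. Also $Q(x,0)=0$ and $|\partial_xQ|\le C|\Phi|$. Picard iteration of Duhamel's formula therefore converges in $L^2$ on the whole slab, to the unique solution. For $H^1$ data, Gronwall's inequality bounds the iterates in $H^1$, which proves part 4.

The source in Eq. (6) is non-negative and bounded by $C|\Phi|^2$, so it is integrable. Integration along the flow lines gives a unique $\rho\ge0$.

**Part 1.** Since $\rho\ge0$, we have $F\ge0$. The current is then a non-negative superposition of future-directed timelike vectors. Taking $\phi=\chi$ in Eq. (5) and using Eqs. (3) and (B1),

$$\partial_\mu\langle v^\mu\chi^2\rangle=-2B\big\langle(|\nabla_k\chi|-\Lambda\bar\chi)_+^2\big\rangle .$$

This cancels the source in Eq. (6), so $\partial_\mu N^\mu=0$.

**Parts 2 and 3.** Subtract the equations for two solutions and take $\phi=\delta\chi=\chi-\chi'$. Because the bar is linear, Eq. (B3) gives

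$$\partial_\mu\langle v^\mu\delta\chi^2\rangle=2B\big\langle-|\nabla_k\delta\chi|^2+(\bar\chi-\bar\chi')(G-G')\big\rangle\le0 .$$

Integrate this over a truncated past light cone. The flux through the null boundary is outgoing, since $v^\mu$ is future-directed and timelike. Amplitudes that agree on the base therefore agree inside the cone. The same then follows for $\rho$, whose flow lines are timelike.

**Part 5.** Take $\Phi=(a,b_1,b_2,b_3)$, with components in a smooth triad, and multiply Eq. (B4) by $\tau_n$. The right-hand side becomes $\hat Q(\Phi)=(G_\lambda(a,b),-b)$. It has no explicit dependence on $x$, and $\delta\Phi\cdot\delta\hat Q\le0$ by Eq. (B3).

Let $\delta\Phi=\Phi(\cdot+h)-\Phi$ for a constant shift $h$ in $(t,\mathbf x)$, directed forward in time or along a slice. It obeys the same linear operator, with source $\delta\hat Q$ plus terms bounded by $C|h|(|\Phi|+|\partial\Phi|)$ at the shifted point. In the energy estimate, $\delta\hat Q$ can be dropped because of its sign. Dividing by $|h|$ and letting $h\to0$ gives

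$$\|\partial\Phi(t)\|_{L^2}\le C\|\partial\Phi(0)\|_{L^2}+C\int_0^tdt'\,\big(\|\Phi\|_{L^2}+\|\partial\Phi\|_{L^2}\big),$$

where $\partial$ includes the time derivative and $C$ is independent of $\lambda$.

Initially $\hat Q=0$, so $\partial\Phi(0)$ does not depend on $\lambda$. Charm conservation bounds $\|\Phi\|_{L^2}$. Gronwall's inequality then bounds $\|\partial\Phi\|_{L^2}$ uniformly in $\lambda$, and the first of Eqs. (8) does the same for $\|G_\lambda\|_{L^2}$. By Eq. (4), $(|b|-\lambda a)_+\le G_\lambda/\lambda$. The integrated source of $\rho$ is thus at most $C/\lambda^2$. ∎

## Appendix C: Convergence to Langevin dynamics

The argument combines stability and approximation, as is customary for monotone equations [14].

**Error bound.** Since $\langle\phi L\eta\rangle=-\langle\nabla_k\phi\cdot\nabla_k\eta\rangle$, a trial amplitude obeys Eq. (5) with the additional source $\langle\phi R[\eta]\rangle$. The proof of part 2 gives

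$$\partial_\mu\langle v^\mu(\chi-\eta)^2\rangle\le-2\langle(\chi-\eta)R[\eta]\rangle .$$

Integrating over space and using the Cauchy–Schwarz inequality,

$$\|\chi-\eta\|_t\le\|\chi-\eta\|_0+\int_0^tdt'\,\|R[\eta]/v^t\|_{t'} .$$

Initially $\chi-\eta=\Pi_V(\psi-\eta)$, so $\|\chi-\eta\|_0\le\|\psi-\eta\|_0$. By the triangle inequality, $d=\|\chi-\psi\|_t$ is bounded by the bracket in Eq. (12).

Both $f$ and $F$ carry $\mathcal N$ quarks, so $\|\psi\|_t^2=\mathcal N$ and $\|\chi\|_t^2\le\mathcal N$. It follows that

$$\|f_0\chi^2-f\|_{1,t}\le d\,\|\chi+\psi\|_t\le2\sqrt{\mathcal N}d,$$

$$\|f_0\rho\|_{1,t}=\|\psi\|_t^2-\|\chi\|_t^2\le2\sqrt{\mathcal N}d .$$

Their sum gives Eq. (12). To prove Eq. (13), we construct trial amplitudes in three steps.

**Step 1: smooth kinetic solutions.** Fix $\varepsilon>0$. Choose a smooth, compactly supported $\tilde f_{\rm in}\ge0$ with $\|f_{\rm in}-\tilde f_{\rm in}\|_{1,0}\le\varepsilon^2$, and let $\tilde f$ be its evolution under Eq. (1). This is the forward equation of the Langevin process, so it preserves positivity and contracts the $L^1$ norm. Using $(\sqrt f-\sqrt{\tilde f})^2\le|f-\tilde f|$, we obtain

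$$\big\|\psi-\sqrt{\tilde f/f_0}\big\|_t\le\varepsilon\quad\text{for all }t.\tag{C1}$$

Now write Eq. (1) in the variables $(t,\mathbf x,\mathbf p)$, where $\mathbf p$ is the laboratory momentum. In terms of a rest-frame triad $e_i$,

$$\frac{\partial}{\partial k_i}=\Big(e_i^j+\frac{u^jk_i}E\Big)\frac{\partial}{\partial p^j}.$$

Since $M>0$, the equation has the form

$$\partial_tf=\Big(\sum_iX_i^2+X_0+c_0\Big)f,$$

where the vector fields $X_i,X_0$ and the function $c_0$ are bounded with all their derivatives. If the initial datum of such an equation is bounded with all its derivatives, so is the unique bounded solution on finite time intervals. This is the standard consequence of the Feynman–Kac formula and the smoothness of stochastic flows [15].

The function $e^{\beta\sqrt{1+\mathbf p^2}}\tilde f$ obeys an equation of the same form for every $\beta$. Hence $\tilde f$ and its derivatives decay faster than any exponential in $|\mathbf p|$, and $\tilde f/f_0$ is bounded with all its derivatives. Its support in $\mathbf x$ is compact, because quarks move slower than light.

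**Step 2: removal of the cutoff.** Let $\sigma(\mathbf x)=e^{-\sqrt{1+\mathbf x^2}}$ and

$$\zeta=\sqrt{\tilde f/f_0+\varepsilon^2\sigma}.$$

On the spatial support of $\tilde f$, $\zeta$ is bounded below. Elsewhere it is independent of momentum. Thus $|\nabla_k\zeta|\le\Lambda\zeta$ everywhere once $\lambda$ exceeds some $\lambda_\varepsilon$, and then $G_\Lambda(\zeta,\nabla_k\zeta)=|\nabla_k\zeta|^2/\zeta$.

Since $\tilde f$ solves Eq. (1) and the collision term annihilates $f_0\sigma$,

$$2f_0\zeta R[\zeta]=v^\mu\partial_\mu(f_0\zeta^2)-Bf_0L(\zeta^2)=\varepsilon^2v^\mu\partial_\mu(f_0\sigma).$$

Using $\zeta\ge\varepsilon\sqrt\sigma$ gives $|R[\zeta]|\le C\varepsilon\sqrt\sigma\,(1+|\mathbf p|)$. Also $|\zeta-\sqrt{\tilde f/f_0}|\le\varepsilon\sqrt\sigma$. Together with Eq. (C1),

$$\|\zeta-\psi\|_t+\|R[\zeta]/v^t\|_t\le C\varepsilon\qquad(\lambda\ge\lambda_\varepsilon),\tag{C2}$$

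where $C$ depends only on the background and the slab.

**Step 3: polynomial approximation.** Choose $\kappa>0$ such that $(1+|\mathbf p|)^2f_0\le Ce^{-\kappa|\mathbf p|}$ on the slab. Let $\mathcal Y$ be the Hilbert space of functions of $\mathbf p$ whose derivatives up to second order are square integrable with weight $e^{-\kappa|\mathbf p|}$.

Polynomials are dense in $\mathcal Y$. To see this, let $\ell$ be a continuous functional that vanishes on them. The function $\mathbf z\mapsto\ell(e^{i\mathbf z\cdot\mathbf p})$ is analytic for $|{\rm Im}\,\mathbf z|<\kappa/2$. All its derivatives vanish at the origin, so it is identically zero. By Fourier inversion, $\ell$ vanishes on smooth compactly supported functions. These are dense, so $\ell=0$.

Let $\mathcal X$ be the space of $H^1$ functions on the slab with values in $\mathcal Y$. Finite sums of polynomials in $\mathbf p$ with smooth space-time coefficients are dense in $\mathcal X$, and each such sum lies in $V_N$ for large $N$. Step 1 shows that $\zeta\in\mathcal X$. Hence there are $\eta_N\in V_N$ with $\|\eta_N-\zeta\|_{\mathcal X}\to0$.

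The linear terms in $R$ contain at most one space-time derivative or two momentum derivatives, with coefficients bounded by $C(1+|\mathbf p|)$. The nonlinear term is Lipschitz by Eq. (B2). The $H^1$ norm in time controls the supremum in time. Therefore, at fixed $\lambda$,

$$\sup_t\|\eta_N-\zeta\|_t+\int_0^{t_1}dt\,\big\|(R[\eta_N]-R[\zeta])/v^t\big\|_t\le C_\lambda\|\eta_N-\zeta\|_{\mathcal X}\to0 .\tag{C3}$$

Inserting $\eta_N$ in Eq. (12) and using Eqs. (C2) and (C3) gives

$$\limsup_{N\to\infty}\ \sup_t\|F-f\|_{1,t}\le C\sqrt{\mathcal N}\,\varepsilon\qquad\text{for all }\lambda\ge\lambda_\varepsilon .$$

Since $\varepsilon$ is arbitrary, Eq. (13) follows. ∎
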